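\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Subsonic Accretion onto a Moving Point Mass]
{Steady Subsonic Accretion onto a Moving Point Mass up to the Bondi Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady irrotational accretion of a monatomic gas onto a point mass
moving at subsonic speed (the Bondi--Hoyle problem with adiabatic exponent $5/3$).
Below a critical Mach number, a subsonic flow exists if and only if the accretion
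rate does not exceed the Bondi rate of a mass at rest. In this range the maximal
rate is therefore independent of the speed. At every subsonic speed, a subsonic
flow with a given rate is unique, is asymptotically radial at the mass, and exerts
a drag equal to the rate times the speed. At the Bondi rate the flow becomes sonic
at the mass and approaches the radial flow faster than any power of the distance.
The critical Mach number can be less than one only if sonic points form at a finite
positive distance from the mass. Whether this happens is left open.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the steady accretion of a monatomic gas onto a point mass $m$
that moves through it with constant velocity. In the frame of the mass, the
density $\rho$, velocity $u$, and pressure $p$ obey the Euler equations
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad
\dv(\rho u\otimes u)+\nabla p=\rho\nabla\frac{Gm}{|x|}
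\qquad\text{in }\R^3\setminus\{0\},
\end{equation}
where $p=K\rho^{5/3}$ and $G,K>0$ are constants. The sound speed is
$c=\sqrt{p'(\rho)}$. Far from the mass the gas is uniform:
\begin{equation}\label{far}
(\rho,u,c)\to(\rho_\infty,Ue_1,c_\infty)\qquad\text{as }|x|\to\infty,
\end{equation}
and $\M=U/c_\infty$ is the Mach number of the incoming flow. The accretion rate
\begin{equation}\label{rate}
\dot m=-\int_{\partial B_r}\rho u\cdot n\,dS
\end{equation}
does not depend on $r$. As is usual for a shock-free flow coming from a uniform
state, we take $u$ to be irrotational. Then Bernoulli's law holds:
\begin{equation}\label{bern}
\tfrac12|u|^2+\tfrac32c^2-\frac{Gm}{|x|}=B:=\tfrac12U^2+\tfrac32c_\infty^2.
\end{equation}

\medskip
\noindent{\bf Problem 1.} {\it Given $\M\in[0,1)$ and $\dot m\ge0$, find an
irrotational $C^1$ solution of \eqref{euler}--\eqref{rate} with $\rho>0$ and
$|u|<c$ in $\R^3\setminus\{0\}$.}

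\medskip
No symmetry is assumed, and nothing but \eqref{rate} is prescribed at the origin.
The Bondi rate is
\[
\dot m_B=\pi G^2m^2\rho_\infty/c_\infty^3 .
\]
For $\dot m\le\dot m_B$, let $u_{\rm rad}$ be the velocity of the radial subsonic
inflow with the same $K$, $B$, and $\dot m$; see \S2.2.

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $\hat\M\in(0,1]$ such that the following hold.
\begin{itemize}
\item[(i)] Existence: If $\M<\hat\M$, then {\rm Problem 1} has a solution for
every $\dot m\in[0,\dot m_B]$.

\item[(ii)] Uniqueness: For every $\M<1$, {\rm Problem 1} has at most one solution,
and it has none if $\dot m>\dot m_B$.

\item[(iii)] Behavior at the mass: For every $\M<1$, a solution satisfies
$|u-u_{\rm rad}|=O(|x|^{\alpha-1/2})$ as $x\to0$, with an absolute constant
$\alpha>0$. If $\dot m=\dot m_B$, then $|u|/c\to1$ and
\[
|u-u_{\rm rad}|=O(|x|^N)\qquad\text{as $x\to0$, for every }N.
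\]

\item[(iv)] Drag: For every $\M<1$, the force of a solution on the mass is
\[
-\lim_{R\to\infty}\int_{\partial B_R}\big(\rho u\,(u\cdot n)+pn\big)\,dS=\dot m\,Ue_1 .
\]

\item[(v)] Critical Mach number: Either $\hat\M=1$, or there are solutions of
{\rm Problem 1} with $\M_k\to\hat\M$ and points $x_k$ such that
$(|u_k|/c_k)(x_k)\to1$, while $B_k|x_k|/(Gm)$ stays in a compact subset of
$(0,\infty)$.
\end{itemize}
\end{theorem}

The accretion problem for a moving mass goes back to Hoyle--Lyttleton \cite{HL}
and Bondi--Hoyle \cite{BH}. Bondi \cite{Bondi} solved the radial problem $U=0$. For
a moving mass he proposed an interpolation formula, in which the rate is
proportional to $(c_\infty^2+U^2)^{-3/2}$. For the exponent $5/3$,
Foglizzo--Ruffert \cite{FR} observed that the rate cannot exceed $\dot m_B$.
The closest work to ours is Gruzinov \cite{Gr}. He assumed that a shock-free flow
exists and has a power-law form at the origin. He then argued that it is
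asymptotically radial and accretes at the rate $\dot m_B$ for every $\M<1$, and he
supported this by a computation. The simulations of Prust et al.\ \cite{Prust}
lead to the same conclusion. Lee--Stahler \cite{LS} derived the drag law in (iv)
for an isothermal gas from a formal far field expansion.

To our knowledge, no existence theorem for a moving accretor has been published.
Theorem \ref{main} proves Gruzinov's prediction for $\M<\hat\M$, so the maximal
rate does not follow the interpolation formula. It also justifies his reduction
to the radial problem for every subsonic flow. It falls short of the full
prediction in one respect: we do not prove that $\hat\M=1$, and our lower bound
for $\hat\M$ is not explicit.

The mathematical theory of subsonic flows was developed for solid bodies by
Shiffman \cite{Sh}, Bers \cite{Bers}, Finn--Gilbarg \cite{FG}, and Dong--Ou
\cite{DO}; see Gu--Wang \cite{GW} for conservative forces. For infinitely long
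nozzles, Xie--Xin \cite{XX} and Chen--Deng--Xiang \cite{CDX} obtained subsonic
flows up to a critical mass flux. We take from these works the elliptic cut-off
and the continuation in a parameter.

That scheme gives a critical flux but does not determine its value. The main
difficulty here is that, as $\dot m\to\dot m_B$, the equation loses ellipticity at
the very point where its coefficients are singular. We overcome it by an estimate
near the origin that holds for all subsonic flows, with absolute constants.
A differential inequality of Saint-Venant type (cf.\ \cite{Toupin}) shows that the
energy of the difference from the radial flow decays. The exponent of decay tends
to infinity as the radial flow becomes sonic, because the radial mass flux is then
stationary in the velocity. This gain outweighs the polynomial loss of
ellipticity, and Savin's small perturbation theorem \cite{Savin} turns it into a
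pointwise bound.

The paper is arranged as follows. Section 2 restates Problem 1 for the velocity
potential. Section 3 contains the estimate near the mass, and Section 4 treats the
far field and uniqueness. A modified problem is solved in Section 5. In Section 6
we remove the cut-off, reach the Bondi rate, and identify the critical Mach number.
Section 7 computes the drag and completes the proof.

\section{Reformulation of the Problem for the Velocity Potential}

From now on, $c$ and $C$ denote positive constants and $r=|x|$.

\subsection{Equations}
Choose units in which $Gm=B=1$ and $\rho=h^{3/2}$, where $h$ is the enthalpy. Then
$p=\frac25h^{5/2}$, and the square of the sound speed is $\frac23h$.
Write $u=\nabla\varphi$ and
\[
W=1+\frac1r,\qquad s=\frac{|\nabla\varphi|^2}{W}.
\]
By \eqref{bern}, $h=W-\frac12|\nabla\varphi|^2$. The square of the local Mach
number is $3s/(2-s)$. Hence the flow is subsonic where $s<\frac12$, and
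$\M^2=3U^2/(2-U^2)$. System \eqref{euler} becomes
\begin{equation}\label{div}
\dv a(x,\nabla\varphi)=0,\qquad
a(x,\xi)=W^{3/2}\sigma\Big(\frac{|\xi|^2}{W}\Big)\xi,\qquad
\sigma(s)=\Big(1-\frac s2\Big)^{3/2},
\end{equation}
or, in nondivergence form,
\begin{equation}\label{nondiv}
A(x,\nabla\varphi):D^2\varphi+3\nabla\varphi\cdot\nabla W=0,\qquad
A(x,\xi)=(2W-|\xi|^2)I-3\xi\otimes\xi .
\end{equation}

We have $|a(x,\nabla\varphi)|=W^2F(\sqrt s)$, where
\[
F(z)=z(1-z^2/2)^{3/2},\qquad F'(z)=(1-z^2/2)^{1/2}(1-2z^2).
\]
The maximum of $F$ is $j_*=F(z_*)=3\sqrt6/16$, where $z_*=1/\sqrt2$.
Put $\dot m=4\pi J$. Since $\rho_\infty/c_\infty^3=(3/2)^{3/2}$, we have
$\dot m_B=4\pi j_*$. By \eqref{rate}, $J\le r^2W^2j_*=(1+r)^2j_*$ for all $r>0$, so
\begin{equation}\label{necessary}
J\le j_* .
\end{equation}
Thus Problem 1 is equivalent to the following.

\medskip
\noindent{\bf Problem 2.} {\it Given $U\in[0,1/\sqrt2)$ and $J\in[0,j_*]$, find a
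solution $\varphi\in C^2(\R^3\setminus\{0\})$ of \eqref{div} with $s<\frac12$ and}
\begin{equation}\label{cond}
\int_{\partial B_r}a(x,\nabla\varphi)\cdot n\,dS=-4\pi J,\qquad
\nabla\varphi\to Ue_1\quad\text{as }r\to\infty .
\end{equation}

\medskip
Solutions are smooth by elliptic regularity. They satisfy
$|\nabla\varphi|^2\le W/2$ and $|a(x,\nabla\varphi)|\le j_*W^2$.
For a function $v$ and $r>0$, set
\[
v^{(r)}(y)=r^{-1/2}v(ry).
\]
Then $\varphi^{(r)}$ solves \eqref{div} and \eqref{nondiv} with $W$ replaced by
$r+1/|y|$.

\subsection{Radial flows}
For $J\in[0,j_*]$, define $z_J(r)\in[0,z_*)$ and $\varphi_J(r)$ by
\[
F(z_J)=\frac{J}{(1+r)^2},\qquad \varphi_J'=-z_J\sqrt W .
\]
Then $\varphi_J$ solves Problem 2 with $U=0$, and $u_{\rm rad}=\nabla\varphi_J$.
The function $z_J$ is nonincreasing. Its distance from the sonic value is measured
by
\[
\nu=\nu_J(r)=\Big(j_*-\frac{J}{(1+r)^2}\Big)^{1/2}\in(0,1).
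\]
Indeed, $F'>0$ on $[0,z_*)$ and $F''(z_*)<0$. So $z_J$ is a smooth function of
$\nu\in[0,\sqrt{j_*}]$, and
\begin{equation}\label{nu}
\begin{gathered}
c\nu\le\tfrac12-z_J^2\le C\nu,\\
\max\{j_*-J,\ c\min(r,1)\}\le\nu^2\le j_*-J+2j_*r .
\end{gathered}
\end{equation}
For $k\ge1$ we have $(r\partial_r)^k\nu^2=O(r)$, and \eqref{nu} gives
$(r\partial_r)^k\nu=O(\sqrt r)$ by induction. Consequently, for each $R$, every
derivative of $\nabla\varphi_J^{(r)}$ is bounded on $\{\frac12\le|y|\le2\}$,
uniformly in $r\le R$ and $J\in[0,j_*]$.

\subsection{The cut-off and inequalities for the flux}
Given $s_c\in(0,\frac12)$, take a smooth function $0\le\chi_c\le1$ that equals $1$
on $[0,s_c]$ and vanishes for $s\ge\frac12(s_c+\frac12)$. Define $\tilde\sigma$ on
$[0,\infty)$ by $\tilde\sigma(0)=1$ and $\tilde\sigma'=\chi_c\sigma'$. Let
$\tilde a$ be the flux in \eqref{div} with $\sigma$ replaced by $\tilde\sigma$.
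Both $\sigma$ on $[0,\frac12]$ and $\tilde\sigma$ on $[0,\infty)$ satisfy
\begin{equation}\label{sigma}
\tfrac47\le\sigma\le1,\qquad 0\le\sigma+2s\sigma'\le\sigma .
\end{equation}
Moreover, $\tilde\sigma+2s\tilde\sigma'$ has a positive lower bound. Hence
\begin{equation}\label{ell}
c(s_c)W^{3/2}I\le D_\xi\tilde a\le W^{3/2}I .
\end{equation}

\begin{lemma}\label{flux}
Let $|\xi|^2,|\xi_0|^2\le W/2$. Put $d=a(x,\xi)-a(x,\xi_0)$ and
$D=d\cdot(\xi-\xi_0)$. Let $\xi_T$ be the component of $\xi$ orthogonal to $n=x/r$.
\begin{itemize}
\item[(a)] $|d|^2\le W^{3/2}D$.
\item[(b)] If $\xi_0$ is parallel to $n$, then $D\ge\frac17W^{3/2}|\xi_T|^2$.
\item[(c)] $D\ge cW|\xi-\xi_0|^3$.
\item[(d)] For each $\varepsilon>0$ there are $\delta,C_\varepsilon>0$ such that, if
$\xi_0$ is parallel to $n$ and $\frac12-|\xi_0|^2/W\le\delta$, then
\[
|d\cdot n|\le\varepsilon W^{3/4}D^{1/2}+C_\varepsilon W^{-1/2}D .
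\]
\end{itemize}
Parts {\rm(a)} and {\rm(b)} also hold for $\tilde a$, with no restriction on
$|\xi|$ and $|\xi_0|$.
\end{lemma}

\begin{proof}
By homogeneity we may take $W=1$. We have $d=\A(\xi-\xi_0)$, where $\A$ is the mean
of $D_\xi a$ over the segment from $\xi_0$ to $\xi$. This matrix is symmetric, and
$0\le\A\le I$ by \eqref{sigma}. Part (a) follows.

Let $q=|\xi|$, $q_0=|\xi_0|$, $\sigma=\sigma(q^2)$, $\sigma_0=\sigma(q_0^2)$, and let
$\vartheta$ be the angle between $\xi$ and $\xi_0$. Then
\begin{equation}\label{split}
D=(\sigma q-\sigma_0q_0)(q-q_0)+(\sigma+\sigma_0)qq_0(1-\cos\vartheta),
\end{equation}
and both terms are nonnegative. If $q_0\ge q/4$, the second term is at least
$\frac47qq_0\sin^2\vartheta\ge\frac17|\xi_T|^2$. If $q_0<q/4$, the first term is at
least $(\frac47-\frac14)\frac34q^2\ge\frac17q^2$. This proves (b). So far we have
used only \eqref{sigma}, so the argument also applies to $\tilde a$.

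Since $F'(z)\ge c(z_*-z)$ on $[0,z_*]$, the first term in \eqref{split} is at least
$c|q-q_0|^3$. Also, $|\xi-\xi_0|^2=(q-q_0)^2+2qq_0(1-\cos\vartheta)$, and this
quantity is bounded. Part (c) follows.

In (d), $n\cdot D_\xi a(\xi_0)n=F'(q_0)\le2\delta$. If $|\xi-\xi_0|\le\delta$, then
$n\cdot\A n\le C\delta$, and therefore $|d\cdot n|\le(C\delta D)^{1/2}$. Choose
$\delta$ with $C\delta\le\varepsilon^2$. If $|\xi-\xi_0|>\delta$, then
$|d|\le C\le C\delta^{-3}D$ by (c).
\end{proof}

\section{Behavior of Solutions near the Point Mass}

Let $\varphi$ solve Problem 2. The constants in this section do not depend on
$\varphi$, $U$, or $J$. Put
\[
w=\varphi-\varphi_J,\qquad d=a(x,\nabla\varphi)-a(x,\nabla\varphi_J),\qquad
E(r)=\int_{B_r}d\cdot\nabla w\,dx .
\]
Since $0\le d\cdot\nabla w\le CW^{5/2}$, we have $E(1)\le C$. The field $d$ is
divergence free and has zero flux through every sphere $\partial B_r$. Integrate by
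parts over $B_r\setminus B_\epsilon$. On $\partial B_\epsilon$ we have
$|d|\le C\epsilon^{-2}$ and $\osc w\le C\sqrt\epsilon$, so the inner boundary term
is $O(\sqrt\epsilon)$. Thus
\begin{equation}\label{id}
E(r)=\int_{\partial B_r}(w-k)\,d\cdot n\,dS\qquad\text{for every constant }k .
\end{equation}

\begin{lemma}\label{crude}
Let $\kappa=\sqrt{2/7}>\frac12$. Then $E(r)\le E(1)r^\kappa$ for $r\le1$.
\end{lemma}

\begin{proof}
Take $k=\bar w$, the mean of $w$ on $\partial B_r$. The tangential gradients of $w$
and $\varphi$ coincide. The Poincar\'e inequality on the sphere and
Lemma \ref{flux}(b) give
\begin{equation}\label{poin}
\|w-\bar w\|_{L^2(\partial B_r)}\le\frac r{\sqrt2}\big(7W^{-3/2}E'(r)\big)^{1/2}.
\end{equation}
By Lemma \ref{flux}(a), $\|d\|_{L^2(\partial B_r)}^2\le W^{3/2}E'(r)$. Hence
\eqref{id} yields $\kappa E\le rE'$.
\end{proof}

Define the scaled energy $e(r)=r^{-1/2}E(2r)$. By Lemma \ref{crude},
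\begin{equation}\label{e}
e(r)\le Cr^{\kappa-1/2}\qquad\text{for }r\le\tfrac12 .
\end{equation}
Let $r\le R$. On the annulus $\{\frac12<|y|<2\}$ we have
$|\nabla w^{(r)}|\le C(R)$, and $\int|\nabla w^{(r)}|^3dy\le Ce(r)$ by
Lemma \ref{flux}(c). Morrey's inequality in $W^{1,4}$ then gives
\begin{equation}\label{osc}
\osc_{1/2<|y|<2}w^{(r)}\le C_1e(r)^{1/4},\qquad C_1=C_1(R).
\end{equation}

\begin{lemma}\label{fast}
For every $N\ge1$ there are $\delta_N,C_N>0$ such that, if $j_*-J\le\delta_N$, then
$E(r)\le C_Nr^N$ for $r\le1$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(4N)$. If $\delta_N$ is small and $r\le\delta_N$, then
\eqref{nu} allows us to apply Lemma \ref{flux}(d) with $\xi_0=\nabla\varphi_J$.
By \eqref{osc}, $W^{-1/2}|w-\bar w|\le Cr\,e(r)^{1/4}$ on $\partial B_r$.
Combining this with \eqref{id} and \eqref{poin}, we obtain
\[
E(r)\le\big(2\varepsilon+CC_\varepsilon e(r)^{1/4}\big)\,rE'(r).
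\]
By \eqref{e}, the factor in parentheses is at most $1/N$ once $\delta_N$ is small
enough. Hence $E(r)\le E(1)(r/\delta_N)^N$ for $r\le\delta_N$.
\end{proof}

To pass to pointwise bounds we use the following special case of the main theorem
of \cite{Savin}.

\begin{theorem}[Savin]\label{savin}
Let $\F(X,\xi,\eta)$ be a continuous function of a symmetric matrix $X$, of
$\xi\in\R^3$, and of $\eta\in B_1$. Assume that $\F$ is nondecreasing in $X$ and
that $\F(0,0,\eta)=0$. Assume also that $\|\F\|_{C^2}\le\Lambda$ and
$D_X\F\ge\Lambda^{-1}I$ on the set $\{|X|\le1,\ |\xi|\le1\}$. Then there is
$c_1=c_1(\Lambda)>0$ such that every $C^2$ solution of $\F(D^2v,\nabla v,\eta)=0$ in
$B_1$ with $|v|\le c_1$ satisfies $|\nabla v(0)|\le1$.
\end{theorem}

\begin{lemma}\label{point}
For every $R\ge1$ there are $c_2,C>0$ such that, if $r\le R$ and
$e(r)\le c_2\nu_J(r)^{20}$, then
\[
\sqrt r\,|\nabla w|\le Ce(r)^{1/8}\qquad\text{on }\partial B_r .
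\]
\end{lemma}

\begin{proof}
We work with $\varphi^{(r)}$, $\varphi_J^{(r)}$, and $W=r+1/|y|$. After a rotation,
it suffices to estimate $\nabla w^{(r)}(e_1)$. We may assume that $e(r)>0$. Write
$\nu=\nu_J(r)$ and $\xi_J(y)=\nabla\varphi_J^{(r)}(y)$.

The matrix $A_0=A(e_1,\xi_J(e_1))$ is diagonal. By \eqref{nu}, its first entry
$4(1+r)(\frac12-z_J^2)$ is comparable to $\nu$. The other two entries are
comparable to $1$. Hence, with $T=\diag(\sqrt\nu,1,1)$, the eigenvalues of
$T^{-1}A_0T^{-1}$ lie in $[2/\Lambda,\Lambda/C]$ for a large $\Lambda=\Lambda(R)$.
Let $c_1=c_1(\Lambda)$, and set
\[
\theta=\big(C_1e(r)^{1/4}/c_1\big)^{1/5},\qquad
y=e_1+\theta^2T\eta,\qquad
v(\eta)=\frac{w^{(r)}(y)-w^{(r)}(e_1)}{\theta^5}.
\]
By assumption, $\theta\le Cc_2^{1/20}\nu$. For small $c_2$, \eqref{osc} gives
$|v|\le c_1$ in $B_1$.

We have $\nabla w^{(r)}=\theta^3T^{-1}\nabla v$ and
$D^2w^{(r)}=\theta T^{-1}D^2v\,T^{-1}$. Subtract the equations \eqref{nondiv} for
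$\varphi^{(r)}$ and $\varphi_J^{(r)}$, and divide by $\theta$. This gives
$\F(D^2v,\nabla v,\eta)=0$, where
\begin{align*}
\F(X,\xi,\eta)={}&T^{-1}A_+(y,\xi_J+\theta^3T^{-1}\xi)\,T^{-1}:X
+3\theta^2T^{-1}\xi\cdot\nabla W\\
&+\theta^{-1}\big[A(y,\xi_J+\theta^3T^{-1}\xi)-A(y,\xi_J)\big]:D^2\varphi_J^{(r)} .
\end{align*}
Here $A_+$ is the positive part of the symmetric matrix $A$. It equals $A$ along
the subsonic solution, and it makes $\F$ nondecreasing in $X$ for all $\xi$.

Consider the set $|\xi|,|\eta|\le1$. There, by \S2.2,
\[
A(y,\xi_J+\theta^3T^{-1}\xi)-A_0=O(\theta^2+\theta^3\nu^{-1/2})=O(\theta^2)
\quad\text{in }C^2 .
\]
Since $\theta^2/\nu$ is small, $A_+=A$ on this set, and the coefficient of $X$
differs from $T^{-1}A_0T^{-1}$ by $O(\theta^2/\nu)$ in $C^2$. The remaining two terms
of $\F$ are $O(\theta^2\nu^{-1/2})$ in $C^2$ and vanish for $\xi=0$. Thus
Theorem \ref{savin} applies when $c_2$ is small, and
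\[
|\nabla w^{(r)}(e_1)|\le\theta^3\nu^{-1/2}\le\theta^{5/2}=Ce(r)^{1/8}.\qedhere
\]
\end{proof}

\begin{proposition}\label{inner}
There are absolute constants $r_0,\alpha,c,C>0$ such that every solution of
{\rm Problem 2} satisfies
\begin{equation}\label{innerbound}
\sqrt r\,|\nabla\varphi-\nabla\varphi_J|\le Cr^\alpha,\qquad
\tfrac12-s\ge c\,\nu_J(r)\qquad\text{for }r\le r_0 .
\end{equation}
If $J=j_*$, then $|\nabla\varphi-\nabla\varphi_J|=O(r^N)$ as $r\to0$, for every $N$.
\end{proposition}

\begin{proof}
We claim that $e(r)/\nu_J(r)^{20}\to0$ as $r\to0$, uniformly over all solutions.
If $j_*-J\le\delta_{11}$, then $e(r)\le Cr^{21/2}$ by Lemma \ref{fast}, while
$\nu^{20}\ge cr^{10}$ by \eqref{nu}. Otherwise $\nu^2\ge\delta_{11}$, and the claim
follows from \eqref{e}.

Lemma \ref{point} therefore applies for all $r$ below an absolute constant. With
\eqref{e}, it gives the first estimate, where $\alpha=(\kappa-\frac12)/8$. It also
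gives
\[
|s-z_J^2|\le C\sqrt r\,|\nabla w|\le Ce(r)^{1/8}=o(\nu^{5/2}),
\]
uniformly. The second estimate now follows from \eqref{nu}. If $J=j_*$, then
Lemma \ref{fast} holds for every $N$, and Lemma \ref{point} gives the last
assertion.
\end{proof}

\section{Far Field Behavior and Uniqueness of Solutions of Problem 2}

Write $x=(x_1,x')$, $\beta=\sqrt{1-\M^2}$, and
$r_\beta=(x_1^2+\beta^2|x'|^2)^{1/2}$. The limit of $A(x,\nabla\varphi)$ at infinity
is $A_\infty=3c_\infty^2\diag(\beta^2,1,1)$.

\begin{lemma}\label{outer}
Every solution of {\rm Problem 2} satisfies
\begin{equation}\label{speed}
s\le|\nabla\varphi|^2\le U^2+2/r ,
\end{equation}
and $|\nabla\varphi-Ue_1|=O(r^{-1/2})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\LL=A(x,\nabla\varphi):D^2+b\cdot\nabla$, where
$b=-2\Delta\varphi\,\nabla\varphi-6D^2\varphi\,\nabla\varphi+3\nabla W$.
Differentiating \eqref{nondiv}, we find
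\begin{equation}\label{diff}
\LL\,\partial_k\varphi=-2\Delta\varphi\,\partial_kW-3\nabla\varphi\cdot\nabla\partial_kW .
\end{equation}
Since $\Delta W=0$ and $\nabla h=\nabla W-D^2\varphi\,\nabla\varphi$, it follows that
\[
\LL h=3|\nabla h|^2-2h|D^2\varphi|^2\le3\nabla h\cdot\nabla h .
\]
Now $h>\frac34W\to\infty$ at the origin, and $h\to1-U^2/2$ at infinity. By the
strong maximum principle, $h\ge1-U^2/2$. This gives \eqref{speed}.

Near infinity the equation is uniformly elliptic. Interior estimates for
$R^{-1}\varphi(Ry)$, whose gradient tends to $Ue_1$ on annuli, show that
$r|D^2\varphi|\to0$. Hence $r|b|\to0$, and the right side of \eqref{diff} is
$O(r^{-3})$. Moreover, $A_\infty:D^2r_\beta^{-1/2}\le-cr^{-5/2}$, so
$\LL r_\beta^{-1/2}\le-\frac c2r^{-5/2}$ for large $r$. We conclude by comparing
$\partial_k(\varphi-Ux_1)$ with $\pm Cr_\beta^{-1/2}$.
\end{proof}

\begin{lemma}\label{growth}
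Let $\A_0$ be a positive definite symmetric matrix, and put
$\Omega_R=\{x:\A_0^{-1}x\cdot x<R^2\}$. Let $\A(x)\ge0$ be symmetric and sufficiently
close to $\A_0$ outside $\Omega_{R_0}$. Suppose that
\[
I(R):=\int_{\Omega_R}\A\nabla v\cdot\nabla v\,dx
=\int_{\partial\Omega_R}(v-k)\,\A\nabla v\cdot n\,dS
\]
for a.e.\ $R\ge R_0$ and every constant $k$. Then $R^{-5/2}I(R)$ is nondecreasing
for $R\ge R_0$. In particular, $I(R)=O(R^2)$ implies $I\equiv0$.
\end{lemma}

\begin{proof}
After a linear change of variables, $\A_0$ is the identity and
$|\A-\A_0|\le\varepsilon$ outside $B_{R_0}$. Let $k$ be the mean of $v$ on
$\partial B_R$. With norms in $L^2(\partial B_R)$,
\[
I\le\frac R{\sqrt2}\|\nabla_Tv\|\big(\|\partial_nv\|+\varepsilon\|\nabla v\|\big)
\le\frac{1+C\varepsilon}{2\sqrt2}\,RI' .
\]
It remains to note that $2\sqrt2>5/2$.
\end{proof}

\begin{proposition}\label{unique}
{\rm Problem 2} has at most one solution, up to an additive constant.
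\end{proposition}

\begin{proof}
Let $v=\varphi_1-\varphi_2$ be the difference of two solutions, and let $\A$ be the
mean of $D_\xi a$ over the segment from $\nabla\varphi_2$ to $\nabla\varphi_1$. Then
$\A\to\rho_\infty\diag(\beta^2,1,1)$ at infinity. The identity in Lemma \ref{growth}
is proved in the same way as \eqref{id}. By Lemma \ref{outer}, $I(R)=O(R^2)$. Hence
$I\equiv0$, and $\nabla v=0$ by Lemma \ref{flux}(c).
\end{proof}

The first correction to the uniform flow is the well-known solution of the
linearized problem (cf.\ \cite{LS}):
\[
\Theta=\frac1U\Big(\arsinh\frac{x_1}{|x'|}-\arsinh\frac{x_1}{\beta|x'|}\Big)
=\frac1U\log\frac{\beta(x_1+r)}{x_1+r_\beta},
\]
with $\Theta=0$ for $U=0$. The first formula shows that $\Theta$ is odd. The second
then shows that it extends smoothly to $\R^3\setminus\{0\}$. It is homogeneous of
degree zero. Since $1-\beta=O(U^2)$, it depends continuously on $U\in[0,1/\sqrt2)$
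in every $C^k(\partial B_1)$.

The function $\arsinh(x_1/|x'|)$ is harmonic off the axis, and its $x_1$-derivative
is $1/r$. Therefore $A_\infty:D^2\Theta+3U\partial_1W=0$. It follows that
\begin{equation}\label{res}
\dv a(x,Ue_1+\nabla\Theta)=O(r^{-3})\qquad\text{as }r\to\infty,
\end{equation}
uniformly for $U\le U'<1/\sqrt2$.

\begin{lemma}\label{L2}
For $U'<1/\sqrt2$ there are $R'$ and $C$ such that every solution of
{\rm Problem 2} with $U\le U'$ satisfies
\[
\|\nabla\varphi-Ue_1-\nabla\Theta\|_{L^2(\{r>R'\})}\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{speed}, we can choose $R'$ so that $\nabla\varphi$ and
$Ue_1+\nabla\Theta$ are uniformly subsonic for $r\ge R'/2$. In that region,
$w=\varphi-Ux_1-\Theta$ solves $\dv(\A\nabla w)=O(r^{-3})$. The matrix $\A$ is
uniformly elliptic and has a limit at infinity. Extend it by the identity inside.

Normalize $w(R'e_1)=0$. Let $\zeta$ be a smooth function that vanishes for
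$r\le R'/2$ and equals $1$ for $r\ge R'$. Then
$g=\dv(\A\nabla(\zeta w))$ is bounded in the dual of $\dot H^1(\R^3)$, because
$\nabla w$ is bounded and $r^{-3}\in L^{6/5}(\{r>1\})$. The Lax--Milgram theorem
gives $\tilde w$ with $\dv(\A\nabla\tilde w)=g$ and $\|\nabla\tilde w\|_{L^2}\le C$.
The difference $v=\zeta w-\tilde w$ solves the homogeneous equation in $\R^3$, and
$I(R)=O(R^2)$ by Lemma \ref{outer}. By Lemma \ref{growth}, $v$ is constant.
\end{proof}

\begin{lemma}\label{slow}
There are $U_0>0$ and $s_0<\frac12$ such that every solution of {\rm Problem 2}
with $U\le U_0$ satisfies $s\le s_0$ for $r\ge r_0$.
\end{lemma}

\begin{proof}
If $U=0$, then $\nabla\varphi=\nabla\varphi_J$ by Proposition \ref{unique}. Let
$U>0$ be small, and take $w$ and $E$ as in Section 3. Apply \eqref{speed} to
$\varphi$ and to $\varphi_J$. For a large absolute constant $R_0$, it shows that
$s\le\frac14$ for $r\ge R_0/2$, and that Lemma \ref{growth} applies to $w$ with
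$\A_0$ the identity. It also gives $E(R)\le C(U^2R^3+R^2)$ for $R\ge R_0$. Taking
$R=U^{-2}$, we obtain
\[
E(R_0)\le CR^{-5/2}E(R)\le CU .
\]
On $\{r_0\le r\le R_0/2\}$ we have $\nu_J\ge c$. Hence Lemma \ref{point} gives
$|\nabla w|\le CU^{1/8}$ there, and the assertion follows from \eqref{nu}.
\end{proof}

\section{Existence of Solutions of a Modified Problem}

Fix $J<j_*$ and $U'<1/\sqrt2$. Choose $s_c<\frac12$ larger than $U'^2$ and larger
than $\sup_rz_J(r)^2$. The constants in this section may depend on these choices.

\medskip
\noindent{\bf Problem 3} (Modified Problem). {\it For $U\in[0,U']$, solve
$\dv\tilde a(x,\nabla\varphi)=0$ in $\R^3\setminus\{0\}$, subject to \eqref{cond}
with $a$ replaced by $\tilde a$.}

\begin{proposition}\label{modified}
{\rm Problem 3} has smooth solutions $\varphi^U$, $0\le U\le U'$, such that
$\varphi^0=\varphi_J$ and the map $U\mapsto W^{-1/2}\nabla\varphi^U$ is continuous
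into $L^\infty(\R^3)$.
\end{proposition}

\begin{proof}
The proof has three steps.

\smallskip
1. {\it Weak solutions.} Let $\chi$ be smooth, with $\chi=0$ for $r\le1$ and
$\chi=1$ for $r\ge2$. Put
\[
\phi^U=\varphi_J+\chi(Ux_1+\Theta),\qquad f^U=\dv\tilde a(x,\nabla\phi^U).
\]
Then $f^U=0$ in $B_1\setminus\{0\}$ and $f^0=0$. At infinity,
$\nabla\varphi_J=O(r^{-2})$ and $D^2\varphi_J=O(r^{-3})$, so \eqref{res} gives
$|f^U|\le Cr^{-3}$. By dominated convergence, $U\mapsto f^U$ is continuous into
$L^{6/5}(\R^3)$.

Let $H$ be the completion of $C_c^\infty(\R^3)$ in the norm
$(\int W^{3/2}|\nabla w|^2)^{1/2}$. It embeds in $L^6(\R^3)$. We seek $w\in H$ with
\begin{equation}\label{weak}
\int\big(\tilde a(x,\nabla\phi^U+\nabla w)-\tilde a(x,\nabla\phi^U)\big)\cdot\nabla\eta\,dx
=\int f^U\eta\,dx\quad\text{for all }\eta\in H .
\end{equation}
By \eqref{ell}, the left side defines a Lipschitz and strongly monotone map from
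$H$ to $H^*$, with constants independent of $U$. For fixed $w$, this map is
continuous in $U$ by dominated convergence. Hence \eqref{weak} has a unique
solution $w^U$, which depends continuously on $U$ in $H$, and $w^0=0$.

The function $\varphi^U=\phi^U+w^U$ solves the equation weakly in
$\R^3\setminus\{0\}$. The flux condition follows by testing \eqref{weak} with a
radial function that is supported in $B_1$ and equals $1$ near the origin.

\smallskip
2. {\it Estimates away from the origin.} By the interior theory of uniformly
elliptic quasilinear equations \cite[Chapter 4]{LU}, $\varphi^U$ is smooth. On balls
of a fixed size, a H\"older norm of $\nabla\varphi^U$ is bounded in terms of its
$L^2$ norm on a larger ball. Thus, for each $\epsilon>0$, $\nabla w^U$ is bounded in a
H\"older space on $\{r\ge\epsilon\}$, uniformly in $U$. It also depends continuously
on $U$ in $L^2$. Therefore $\nabla w^U\to0$ at infinity, and
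$U\mapsto\nabla\varphi^U$ is continuous into $L^\infty(\{r\ge\epsilon\})$.

\smallskip
3. {\it Estimates near the origin.} In $B_1$ we have $w^U=\varphi^U-\varphi_J$.
Define $d$, $E$, and $e$ as in Section 3, with $\tilde a$ in place of $a$. Testing
\eqref{weak} with $w^U-k$ times radial cut-off functions gives \eqref{id} for
$r<1$. The proof of Lemma \ref{crude} uses only \eqref{id} and
Lemma \ref{flux}(a),(b). Hence \eqref{e} holds, uniformly in $U$. By \eqref{ell},
\[
\int_{1/2<|y|<2}|\nabla(w^U)^{(r)}|^2dy\le Ce(r)\le Cr^{\kappa-1/2}.
\]
Apply the interior H\"older estimate to $\nabla(\varphi^U)^{(r)}$ and interpolate.
This shows that $\sqrt r\,|\nabla w^U|\to0$ as $r\to0$, uniformly in $U$. Together
with Step 2, it proves the asserted continuity.
\end{proof}

\section{Existence up to the Bondi Rate and the Critical Mach Number}

Call $U'\in[0,1/\sqrt2)$ {\it admissible} if there is $s'<\frac12$ such that every
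solution of Problem 2 with $U\le U'$, and with any $J$, satisfies $s\le s'$ for
$r\ge r_0$. Let $\hat U$ be the supremum of the admissible numbers, and define
\[
\hat\M=\big(3\hat U^2/(2-\hat U^2)\big)^{1/2}.
\]
By Lemma \ref{slow}, $\hat U>0$. Every $U'<\hat U$ is admissible.

\begin{proposition}\label{exist}
If $U<\hat U$, then {\rm Problem 2} has a solution for every $J\in[0,j_*]$.
\end{proposition}

\begin{proof}
Fix $U'<\hat U$. We construct the solutions for $U\le U'$.

\smallskip
1. {\it The case $J<j_*$.} By \eqref{innerbound} and \eqref{nu}, every solution of
Problem 2 satisfies $s\le\frac12-c\sqrt{j_*-J}$ for $r\le r_0$. Since $U'$ is
admissible, there is $s_1<\frac12$ such that every solution with this $J$ and with
$U\le U'$ satisfies $s\le s_1$ everywhere.

Choose $s_c\in(\max\{s_1,U'^2\},\frac12)$, and let $\varphi^U$ be given by
Proposition \ref{modified}. The function
\[
S(U)=\sup_{\R^3\setminus\{0\}}|\nabla\varphi^U|^2/W
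\]
is continuous, and $S(0)\le s_1$. Whenever $S(U)\le s_c$, the function $\varphi^U$
solves Problem 2, and therefore $S(U)\le s_1$. So $S$ takes no value in
$(s_1,s_c]$. Hence $S\le s_1$ on $[0,U']$, and each $\varphi^U$ solves Problem 2.

\smallskip
2. {\it The case $J=j_*$.} Fix $U\le U'$, and let $\varphi_k$ be the solutions with
$J_k\uparrow j_*$. By \eqref{innerbound}, \eqref{nu}, and admissibility,
\[
\tfrac12-\frac{|\nabla\varphi_k|^2}{W}\ge c\min\{\sqrt r,1\},
\]
with $c$ independent of $k$. The equations are thus locally uniformly elliptic.
After we add constants, a subsequence converges in $C^2_{\rm loc}(\R^3\setminus\{0\})$
to a solution $\varphi$ of \eqref{div}. The limit satisfies the same bound and has
flux $-4\pi j_*$.

By Lemma \ref{L2}, $\nabla\varphi-Ue_1-\nabla\Theta$ is square integrable near
infinity. It is also uniformly H\"older continuous there, so it tends to zero.
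Hence $\varphi$ solves Problem 2.
\end{proof}

\begin{proposition}\label{critical}
If $\hat U<1/\sqrt2$, then there are solutions $\varphi_k$ of {\rm Problem 2} with
$U_k\to\hat U$, and points $x_k$ with $r_0\le|x_k|\le C$, such that
$s_k(x_k)\to\frac12$.
\end{proposition}

\begin{proof}
For large $k$, the number $\hat U+1/k$ is less than $1/\sqrt2$ and is not
admissible. So there are a solution with $U_k\le\hat U+1/k$ and a point $x_k$ with
$|x_k|\ge r_0$ and $s_k(x_k)>\frac12-\frac1k$. Since every $U'<\hat U$ is admissible,
$U_k\to\hat U$. By \eqref{speed}, $\frac12-\frac1k\le U_k^2+2/|x_k|$. Hence $|x_k|$ is
bounded.
\end{proof}

\section{The Drag and the Proof of Theorem \ref{main}}

For a solution of Problem 2, put
\[
\mathbf F(R)=-\int_{\partial B_R}\big(\rho u\,(u\cdot n)+pn\big)\,dS .
\]
By \eqref{euler},
\begin{equation}\label{force}
\mathbf F(R)=\mathbf F(\epsilon)+\int_{\epsilon<r<R}\rho\,\frac{x}{r^3}\,dx .
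\end{equation}
Thus $\mathbf F(R)$ is the momentum flux into a small ball around the mass plus the
gravitational pull of the surrounding gas in $B_R$.

\begin{proposition}\label{drag}
$\mathbf F(R)\to4\pi JUe_1$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Write $u=Ue_1+u'$ and $u'=\nabla\Theta+g$. Then $g\to0$ at infinity, and $g$ is
square integrable there by Lemma \ref{L2}. Both $1/r$ and $\nabla\Theta$ are even
under $x\mapsto-x$. So, for large $r$, the density is the sum of an even function
and a term $O(|g|)$. The even part contributes nothing to \eqref{force}, and
$|g|r^{-2}$ is integrable at infinity. Hence $\mathbf F(R)$ has a limit. We compute
it along radii $R_k\to\infty$ with $\int_{\partial B_{R_k}}|g|^2dS\to0$.

By \eqref{cond},
\[
\mathbf F(R)=4\pi JUe_1-\int_{\partial B_R}\big(\rho u'(u\cdot n)+pn\big)\,dS .
\]
We have $dp=\rho\,dh$ and $h-h_\infty=1/r-Uu_1'-\frac12|u'|^2$. By Taylor's
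formula, the last integrand equals
\[
p_\infty n+\frac{\rho_\infty}{r}n+\rho_\infty U(n_1u'-u_1'n)
+Q(1/r,u')\,n+O(r^{-3}+|u'|^3),
\]
where $Q$ is a matrix of quadratic forms with constant coefficients.

The first two terms integrate to zero over the sphere. So does the third, by
Stokes' theorem, because $u'$ is a gradient. The function $Q(1/r,\nabla\Theta)n$ is
odd and also integrates to zero. The integral of what remains is at most
\[
C\int_{\partial B_R}\big(R^{-1}|g|+|g|^2+R^{-3}\big)\,dS,
\]
which tends to zero along $R_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the original units. Part (i) is Proposition \ref{exist}, with
$\hat\M>0$ by Lemma \ref{slow}. Part (ii) follows from \eqref{necessary} and
Proposition \ref{unique}. Part (iii) follows from Proposition \ref{inner}, since
$z_{j_*}(r)\to z_*$ as $r\to0$. Parts (iv) and (v) are Propositions \ref{drag} and
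\ref{critical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bers} L. Bers, Existence and uniqueness of a subsonic flow past a given
profile, {\it Comm. Pure Appl. Math.} {\bf 7} (1954), 441--504.

\bibitem{Bondi} H. Bondi, On spherically symmetrical accretion,
{\it Mon. Not. R. Astron. Soc.} {\bf 112} (1952), 195--204.

\bibitem{BH} H. Bondi and F. Hoyle, On the mechanism of accretion by stars,
{\it Mon. Not. R. Astron. Soc.} {\bf 104} (1944), 273--282.

\bibitem{CDX} G.-Q. Chen, X. Deng, and W. Xiang, Global steady subsonic flows
through infinitely long nozzles for the full Euler equations,
{\it SIAM J. Math. Anal.} {\bf 44} (2012), 2888--2919.

\bibitem{DO} G.-C. Dong and B. Ou, Subsonic flows around a body in space,
{\it Comm. Partial Differential Equations} {\bf 18} (1993), 355--379.

\bibitem{FG} R. Finn and D. Gilbarg, Three-dimensional subsonic flows, and
asymptotic estimates for elliptic partial differential equations,
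{\it Acta Math.} {\bf 98} (1957), 265--296.

\bibitem{FR} T. Foglizzo and M. Ruffert, An analytic study of
Bondi--Hoyle--Lyttleton accretion I. Stationary flows,
{\it Astron. Astrophys.} {\bf 320} (1997), 342--361.

\bibitem{Gr} A. Gruzinov, Subsonic wind accretion, arXiv:2112.11221.

\bibitem{GW} X. Gu and T.-Y. Wang, On subsonic and subsonic-sonic flows with general
conservatives force in exterior domains, arXiv:2001.09300.

\bibitem{HL} F. Hoyle and R.~A. Lyttleton, The effect of interstellar matter on
climatic variation, {\it Proc. Cambridge Philos. Soc.} {\bf 35} (1939), 405--415.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, {\it Linear and Quasilinear
Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{LS} A.~T. Lee and S.~W. Stahler, Dynamical friction in a gas: the subsonic
case, arXiv:1106.4820.

\bibitem{Prust} L.~J. Prust, H. Glanz, L. Bildsten, H.~B. Perets, and F.~K. R\"opke,
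Morphology and Mach number dependence of subsonic Bondi--Hoyle accretion,
arXiv:2402.10341.

\bibitem{Savin} O. Savin, Small perturbation solutions for elliptic equations,
{\it Comm. Partial Differential Equations} {\bf 32} (2007), 557--578.

\bibitem{Sh} M. Shiffman, On the existence of subsonic flows of a compressible
fluid, {\it J. Rational Mech. Anal.} {\bf 1} (1952), 605--652.

\bibitem{Toupin} R.~A. Toupin, Saint-Venant's principle,
{\it Arch. Rational Mech. Anal.} {\bf 18} (1965), 83--96.

\bibitem{XX} C. Xie and Z. Xin, Global subsonic and subsonic-sonic flows through
infinitely long nozzles, {\it Indiana Univ. Math. J.} {\bf 56} (2007), 2991--3023.

\end{thebibliography}
\end{document}
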